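\documentclass[10pt,reqno]{siamltex}

\usepackage{amssymb, amsmath, amsfonts}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Gb}{\beta}
\newcommand{\Gd}{\delta}
\newcommand{\Ge}{\epsilon}
\newcommand{\Gg}{\gamma}
\newcommand{\Gk}{\kappa}
\newcommand{\Gl}{\lambda}
\newcommand{\Go}{\omega}
\newcommand{\GO}{\Omega}

\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of cloaking due to anomalous localized resonance for confocal ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dielectric core coated by a plasmonic shell with small loss can cloak sources placed near it. Chung, Kang, Kim and Lee showed that this cloaking due to anomalous localized resonance (CALR) occurs when the two interfaces are confocal ellipses, and they found the critical elliptic radius by diagonalizing a Neumann-Poincar\'e type operator. We give a short proof which uses only Fourier series and one estimate for a $2\times 2$ linear system, and which treats thin and thick shells at once. We also show that for thick shells the rate in their gap condition has to be changed, and we find the optimal rate.
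\end{abstract}

\section{Introduction}

Let us first set up the problem. A core $D$ is compactly contained in a bounded domain $\GO\subset\Rbb^2$. For a loss parameter $\Gd>0$, the permittivity $\Ge_\Gd$ equals $-1+i\Gd$ in the shell $\GO\setminus\overline D$ and $1$ elsewhere. The source $f$ is a function or a distribution with mean zero and compact support in $\Rbb^2\setminus\overline\GO$. The potential $V_\Gd$ solves
\begin{equation}\label{pde}
\nabla\cdot\Ge_\Gd\nabla V_\Gd=f \quad\mbox{in }\Rbb^2,\qquad V_\Gd(x)\to0\quad\mbox{as }|x|\to\infty,
\end{equation}
and the dissipated power is
\begin{equation}
E_\Gd=\Gd\int_{\GO\setminus\overline D}|\nabla V_\Gd|^2\,dx .
\end{equation}
One says that \emph{cloaking due to anomalous localized resonance} (CALR) occurs if, as $\Gd\to0$, we have $E_\Gd\to\infty$ and $V_\Gd/\sqrt{E_\Gd}\to0$ outside some disk. The source, rescaled to dissipate unit power, then becomes invisible. As in \cite{acklm}, \emph{weak} CALR means that $\limsup_{\Gd\to0}E_\Gd=\infty$ while $V_\Gd$ stays bounded outside some disk.

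The resonance was found in \cite{NMM} and the cloaking effect in \cite{MN}, in both cases from series solutions for concentric disks. Ammari, Ciraolo, Kang, Lee and Milton \cite{acklm} described $E_\Gd$ through the spectrum of a Neumann-Poincar\'e (NP) type operator on the two interfaces, and used this to treat general sources outside concentric disks. A variational method is developed in \cite{klsw}, and a method based on reflections in \cite{Ng}. Chung, Kang, Kim and Lee \cite{ckkl} applied the spectral method to confocal ellipses of elliptic radii $\rho_i<\rho_e$. Their main result, \cite[Theorem 4.1]{ckkl}, identifies the critical elliptic radius as
\begin{equation}\label{rhostar}
\rho_*=\begin{cases}
(3\rho_e-\rho_i)/2 & \mbox{if }\rho_e\le3\rho_i\quad\mbox{(thin shell)},\\
2(\rho_e-\rho_i) & \mbox{if }\rho_e>3\rho_i\quad\mbox{(thick shell)}.
\end{cases}
\end{equation}
Their proof, the only one we know, rests on layer potentials, the symmetrization and the spectral formula of \cite{acklm}, and the asymptotics of four families of eigenfunctions. Its last part is written out for thin shells only. The NP spectrum of multi-layer confocal ellipses has since been studied in \cite{DKPZ}.

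The aim of this paper is to prove that theorem with none of these tools. Each Fourier mode of $V_\Gd$ has two amplitudes in the shell, and they satisfy two linear equations. The real part of the determinant is a sum of two negative terms, so its size can be read off without finding any eigenvalue. This gives a two-sided estimate of $E_\Gd$ for all shells and all $\Gd>0$, from which the theorem follows in a few lines (Theorem \ref{main}).

One assertion of \cite[Theorem 4.1]{ckkl} needs a correction. Its part (ii) derives $E_\Gd\to\infty$ from a gap condition involving the rate $\rho_e-\rho_i$. For thin shells we prove this as stated. For thick shells it is false as stated: we prove it with the rate $2\rho_e-4\rho_i$, and we show by an example that no smaller rate suffices (Proposition \ref{example}). Here and below we refer to the arXiv version of \cite{ckkl}. The same example exhibits weak CALR without CALR, a possibility left open in the introduction of \cite{ckkl}. Intermittent blow-up with a different cause, a real permittivity detuned from $-1$, is obtained in \cite{Al}.

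Matching Fourier modes is classical and goes back, in this subject, to \cite{NMM,MN}; see also \cite{NN}. Replacing the core by an impedance condition in conformal coordinates is also standard, and is used for other noncircular shells in \cite{Al}. The gap condition, and the final step of testing the series for $E_\Gd$ on a single mode, come from \cite{acklm,ckkl}. Our contribution is the direct estimate of Lemma \ref{key} and the example. No result of the cited papers is used in the proofs.

Section \ref{sec2} derives the linear system and section \ref{sec3} estimates its solution. The main theorem is stated and proved in section \ref{sec4}. Section \ref{sec5} contains the example and is not needed for the theorem.

\section{Elliptic coordinates and reduction to a linear system}\label{sec2}

Let $F=\frac1{2\pi}\ln|\cdot|*f$ be the Newtonian potential of $f$. It is harmonic near $\overline\GO$ and vanishes at infinity. Problem \eqref{pde} says that $W=V_\Gd-F$ vanishes at infinity and solves $\nabla\cdot\Ge_\Gd\nabla W=\nabla\cdot(1-\Ge_\Gd)\nabla F$. Since $\Re[(1-2i/\Gd)\Ge_\Gd]=1$ everywhere, the Lax-Milgram lemma gives a solution with $\nabla W\in L^2(\Rbb^2)$, unique up to a constant. Being harmonic outside $\overline\GO$, it has a limit at infinity, and this fixes the constant.

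Elliptic coordinates are given by the conformal map $x_1+ix_2=R\cosh(\rho+i\Go)$. From now on $D=\{\rho<\rho_i\}$ and $\GO=\{\rho<\rho_e\}$ with $0<\rho_i<\rho_e$. For $n\ge1$ put
$$
h_n^+(\rho)=\cosh n\rho,\quad h_n^-(\rho)=\sinh n\rho,\qquad \phi_n^+(\Go)=\cos n\Go,\quad \phi_n^-(\Go)=\sin n\Go .
$$
The products $h_n^\pm\phi_n^\pm$ are harmonic polynomials, namely the real and imaginary parts of the Chebyshev polynomial $T_n((x_1+ix_2)/R)$. Solving the Dirichlet problem on smaller ellipses by Fourier series, we see that a function harmonic in $\{\rho<r\}$ is a constant plus a series in these polynomials. In particular, near $\overline\GO$,
\begin{equation}\label{F}
F=c+\sum_{n\ge1}\sum_\pm F_n^\pm h_n^\pm(\rho)\phi_n^\pm(\Go),\qquad\mbox{and we set}\quad |F_n|^2:=|F_n^+|^2+|F_n^-|^2 .
\end{equation}
By the root test, for $r\ge\rho_e$,
\begin{equation}\label{root}
F|_\GO \mbox{ extends harmonically to }\{\rho<r\}\iff\limsup_{n\to\infty}|F_n|^{1/n}\le e^{-r}.
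\end{equation}
This holds for some $r>\rho_e$, so $\sum_n|F_n|e^{n\rho_e}<\infty$.

Fix $n\ge1$ and a sign, and let $v(\rho)$ be the coefficient of $\phi_n^\pm$ in the Fourier series of $V_\Gd(\rho,\cdot)$. By conformal invariance, $(\Ge_\Gd v')'=n^2\Ge_\Gd v$ up to a radius slightly larger than $\rho_e$. Hence $v$ and $\Ge_\Gd v'$ are continuous across both interfaces, and in the shell
\begin{equation}\label{shell}
v(\rho)=a\,e^{-n(\rho_e-\rho)}+b\,e^{-n(\rho-\rho_i)}
\end{equation}
for some constants $a=a_n^\pm$ and $b=b_n^\pm$. In the core $v$ is a multiple of $h_n^\pm$. Therefore $v'=nmv$ on the inner side of $\rho=\rho_i$, where
$$
m=\tanh n\rho_i\ \mbox{ for the sign $+$},\qquad m=\coth n\rho_i\ \mbox{ for the sign $-$}.
$$
Outside $\overline\GO$ the function $V_\Gd-F$ is harmonic and decays, so there $v-F_n^\pm h_n^\pm$ is a multiple of $e^{-n\rho}$. Therefore $v'+nv=nF_n^\pm e^{n\rho_e}$ on the outer side of $\rho=\rho_e$. With $s=-1+i\Gd$ and $q=e^{-n(\rho_e-\rho_i)}$, these two conditions read
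\begin{equation}\label{system}
s(qa-b)=m(qa+b),\qquad s(a-qb)+(a+qb)=F_n^\pm e^{n\rho_e}.
\end{equation}

The mode $n=0$ plays no role. The $\Go$-mean of $V_\Gd$ is constant in the core, so it carries no flux and is constant in the shell too. The $\Go$-mean of $V_\Gd-F$ outside $\GO$ is affine in $\rho$ and decays, so it is zero.

\section{Amplitudes of the modes on confocal ellipses}\label{sec3}

We write $X\approx Y$ if $C^{-1}Y\le X\le CY$ with $C$ depending only on $\rho_i$ and $\rho_e$. Let
\begin{equation}\label{gamma}
\Gg=\max\{\rho_e-\rho_i,\ 2\rho_e-4\rho_i\}.
\end{equation}
The maximum is the first entry for thin shells and the second for thick ones. In both cases \eqref{rhostar} says that $\rho_*=\rho_e+\Gg/2$.

\begin{lemma}\label{key}
For all $n\ge1$, all $\Gd>0$ and both signs,
$$
|a_n^\pm|+|b_n^\pm|\approx\frac{|F_n^\pm|\,e^{n\rho_e}}{\Gd+e^{-n\Gg}} .
$$
\end{lemma}

\begin{proof}
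The determinant of \eqref{system} is
\begin{align*}
P&=(s+1)(s+m)-q^2(s-1)(s-m)\\
&=-\big[(1-q^2)\Gd^2+2(1+m)q^2\big]+i\Gd\big[m-1+(3+m)q^2\big]\ne0,
\end{align*}
and the solution is
$$
a=\frac{s+m}{P}\,F_n^\pm e^{n\rho_e},\qquad b=\frac{q(s-m)}{P}\,F_n^\pm e^{n\rho_e}.
$$
Put $p=e^{-2n\rho_i}$ and $\mu=\max\{p,q\}$. We have $m\approx1$, $1-q^2\approx1$ and $|m-1|=2p/(1\pm p)\approx p$. So the numerators satisfy
$$
|s+m|+q|s-m|\approx(\Gd+p)+q(1+\Gd)\approx\Gd+\mu .
$$
Next, $|\Re P|\approx\Gd^2+q^2$. Since $2\Gd q\le\Gd^2+q^2$, the term $\Gd(3+m)q^2$ in $\Im P$ is at most a constant times $|\Re P|$. Hence
$$
|P|\approx|\Re P|+\Gd|m-1|\approx\Gd^2+\Gd p+q^2\approx(\Gd+\mu)(\Gd+q^2/\mu),
$$
where the last step uses $p\le\mu+q^2/\mu\le p+2q$ and again $2\Gd q\le\Gd^2+q^2$. The factor $\Gd+\mu$ cancels, and $q^2/\mu=\min\{q,q^2/p\}=e^{-n\Gg}$.
\end{proof}

Summing over the modes, we obtain the power and the exterior field. Let
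$$
G_n=e^{2n\rho_*}|F_n|^2 .
$$

\begin{lemma}\label{sum}
For every $\Gd>0$, written as $\Gd=e^{-\Gg t}$ with $t\in\Rbb$,
\begin{equation}\label{power}
E_\Gd\approx\sum_{n\ge1}n\,G_n\,e^{-\Gg|n-t|}.
\end{equation}
Moreover, there is a constant $C$ independent of $\Gd$ such that
\begin{equation}\label{field}
|V_\Gd-F|\le C\quad\mbox{in }\{\rho\ge\rho_e+\Gg\}.
\end{equation}
\end{lemma}

\begin{proof}
For $v$ as in \eqref{shell}, the parallelogram law gives
$$
\int_{\rho_i}^{\rho_e}\big(|v'|^2+n^2|v|^2\big)\,d\rho=n(1-q^2)\big(|a|^2+|b|^2\big).
$$
The Dirichlet integral is conformally invariant, so Parseval's identity and Lemma \ref{key} yield
$$
E_\Gd\approx\Gd\sum_{n\ge1}\sum_\pm n\big(|a_n^\pm|^2+|b_n^\pm|^2\big)
\approx\sum_{n\ge1}n\,G_n\frac{\Gd\Gl_n}{(\Gd+\Gl_n)^2},\qquad\Gl_n:=e^{-n\Gg}.
$$
The last fraction is comparable to $\min\{\Gd/\Gl_n,\Gl_n/\Gd\}=e^{-\Gg|n-t|}$. This proves \eqref{power}.

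For $\rho\ge\rho_e$, the coefficient of $\phi_n^\pm$ in $V_\Gd-F$ is
$$
\big(v(\rho_e)-F_n^\pm h_n^\pm(\rho_e)\big)e^{-n(\rho-\rho_e)}.
$$
By Lemma \ref{key}, $|v(\rho_e)|\le|a|+|b|\le C|F_n|e^{n(\rho_e+\Gg)}$. So if $\rho\ge\rho_e+\Gg$, the coefficient is at most $C|F_n|e^{n\rho_e}$ in modulus, which is summable. This proves \eqref{field}.
\end{proof}

\section{CALR and the critical elliptic radius}\label{sec4}

We say that $F$ satisfies the \emph{gap condition with rate} $\Gk>0$ if there are integers $n_1<n_2<\cdots$ such that
\begin{equation}\label{gap}
\lim_{k\to\infty}e^{-\Gk(n_{k+1}-n_k)}\,e^{2n_k\rho_*}\big(|F_{n_k}^+|^2+|F_{n_k}^-|^2\big)=\infty .
\end{equation}
The condition GC[$\rho_*$] of \cite{ckkl} is the case $\Gk=\rho_e-\rho_i$. We can now state the main theorem.

\begin{theorem}\label{main}
Let $f$ be a source supported in $\Rbb^2\setminus\overline\GO$, with Newtonian potential $F$, and let $\rho_*$ and $\Gg$ be given by \eqref{rhostar} and \eqref{gamma}. Then $V_\Gd-F$ is bounded, uniformly in $\Gd$, in the region
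$$
\rho\ge2\rho_e-\rho_i\quad\mbox{if }\rho_e\le3\rho_i,\qquad\qquad\rho\ge3\rho_e-4\rho_i\quad\mbox{if }\rho_e>3\rho_i.
$$
So is $V_\Gd$ whenever $F$ is bounded there, for instance if $f\in L^2$. Furthermore:
\begin{itemize}
\item[\rm(i)] If $F|_\GO$ has no harmonic extension to $\{\rho<\rho_*\}$, then $\limsup_{\Gd\to0}E_\Gd=\infty$, and weak CALR occurs.
\item[\rm(ii)] If $F$ satisfies the gap condition with rate $\Gg$, then $\lim_{\Gd\to0}E_\Gd=\infty$, and CALR occurs.
\item[\rm(iii)] If $F|_\GO$ extends harmonically to a neighborhood of $\{\rho\le\rho_*\}$, in particular if $f$ is supported in $\{\rho>\rho_*\}$, then $\sup_{\Gd>0}E_\Gd<\infty$. In fact $E_\Gd\to0$ as $\Gd\to0$.
\end{itemize}
\end{theorem}

A few comments on the statement are in order. Boundedness of $F$ is implicit in \cite{ckkl}, and it is needed because $V_\Gd$ has the same singularities as $F$. The threshold $3\rho_e-4\rho_i$ is attached there to the case $\rho_e<3\rho_i$, an evident misprint for $\rho_e>3\rho_i$. For thin shells $\Gg=\rho_e-\rho_i$, so the hypothesis of (ii) is exactly GC[$\rho_*$]. For thick shells the change of rate is forced by Proposition \ref{example} below. It has no effect when the gaps $n_{k+1}-n_k$ are bounded, as they are for the dipole sources discussed in \cite{ckkl}.

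\medskip

\noindent{\sl Proof of Theorem \ref{main}}. The first assertion is \eqref{field}. Since $F$ is bounded outside a large disk, it supplies the condition on $V_\Gd$ in the definitions of CALR and weak CALR. It remains to consider $E_\Gd$. We use \eqref{power}, in which $\Gd\to0$ means $t\to\infty$, and we write $c$ and $C$ for positive constants independent of $\Gd$.

(i) By \eqref{root}, $G_n\ge1$ for infinitely many $n$. For such $n$ the choice $t=n$ gives $E_\Gd\ge cn$.

(ii) If $n_k\le t<n_{k+1}$, the term $n=n_k$ alone gives $E_\Gd\ge c\,G_{n_k}e^{-\Gg(n_{k+1}-n_k)}$. This tends to infinity by \eqref{gap}.

(iii) By \eqref{root}, $G_n$ decays exponentially, so $E_\Gd\le C\sum_n nG_n<\infty$ for all $\Gd>0$. Dominated convergence gives $E_\Gd\to0$ as $t\to\infty$. \hfill$\Box$

\section{Optimality of the gap condition}\label{sec5}

We finally show that the rate $\Gg$ in Theorem \ref{main} (ii) cannot be lowered, for any pair of confocal ellipses.

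\begin{proposition}\label{example}
Let $0<\Gk<\Gg$. There is a smooth source $f$, with mean zero and compact support in $\{\rho_e<\rho<\rho_*\}$, such that $F|_\GO$ has no harmonic extension to $\{\rho<\rho_*\}$ and $F$ satisfies the gap condition with rate $\Gk$, but $\liminf_{\Gd\to0}E_\Gd=0$.
\end{proposition}

\begin{proof}
Fix $\Gb\in(\Gk,\Gg)$, and let $d_n$ be the distance from $n$ to the nearest power of $2$. Set
$$
F_n^+=n^{-1}e^{\Gb d_n/2-n\rho_*},\qquad F_n^-=0,\qquad\mbox{so that}\quad G_n=n^{-2}e^{\Gb d_n}.
$$
Since $\limsup d_n/n=1/3$, we have $\limsup|F_n|^{1/n}=e^{-\rho_1}$, where $\rho_1=\rho_*-\Gb/6$ lies in $(\rho_e,\rho_*)$. By \eqref{root}, $H=\sum_nF_n^+h_n^+\phi_n^+$ is harmonic in $\{\rho<\rho_1\}$ and does not extend to $\{\rho<\rho_*\}$. Take $\chi\in C_c^\infty(\{\rho<\rho_1\})$ equal to $1$ near $\overline\GO$, and let $f=\Delta(\chi H)$. This source has mean zero and the required support. Its Newtonian potential is $\chi H$, which has the coefficients chosen above.

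For $t=2^j$ we have $d_n\le|n-t|$, so \eqref{power} gives
$$
E_\Gd\le C\sum_{n\ge1}n^{-1}e^{-(\Gg-\Gb)|n-2^j|}\to0\qquad\mbox{as }j\to\infty .
$$

To check \eqref{gap}, let $\{n_k\}$ list the integers in the blocks $[2^j+j^2,\,2^{j+1}-j^3]$, $j\ge12$. In the $j$th block $n\le2^{j+1}$ and $d_n\ge j^2$. If $n_k$ lies in this block and is not its last element, then $n_{k+1}-n_k=1$. If it is the last element, then $d_{n_k}=j^3$ and $n_{k+1}-n_k=j^3+(j+1)^2$. So $e^{-\Gk(n_{k+1}-n_k)}G_{n_k}$ is at least
$$
4^{-j-1}e^{\Gb j^2-\Gk}\qquad\mbox{or}\qquad4^{-j-1}e^{(\Gb-\Gk)j^3-\Gk(j+1)^2},
$$
respectively. Both bounds tend to infinity with $j$.
\end{proof}

By Theorem \ref{main} (i), this source produces weak CALR but not CALR. For a thick shell we may take $\Gk=\rho_e-\rho_i<\Gg$. The source then satisfies all the hypotheses of \cite[Theorem 4.1 (ii)]{ckkl}, but not its conclusion.

The example has to use long gaps followed by much shorter ones. Indeed, let $g_k=n_{k+1}-n_k$. For $n_k\le t<n_{k+1}$, keeping two terms of \eqref{power} and taking their geometric mean gives
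$$
E_\Gd\ge c\,\big(G_{n_k}G_{n_{k+1}}e^{-\Gg g_k}\big)^{1/2}.
$$
Since $\Gg<2(\rho_e-\rho_i)$, the original condition GC[$\rho_*$] does imply CALR for every shell, provided that $g_k-g_{k+1}$ is bounded above. This covers both bounded and nondecreasing gaps.

\begin{thebibliography}{9}

\bibitem{Al} K. Alexopoulos, \emph{Phase transitions and sharp localisation in anomalous localised resonance}, arXiv:2611.13936.

\bibitem{acklm} H. Ammari, G. Ciraolo, H. Kang, H. Lee, and G. W. Milton, \emph{Spectral theory of a Neumann-Poincar\'e-type operator and analysis of cloaking due to anomalous localized resonance}, Arch. Ration. Mech. Anal., 208 (2013), pp. 667--692.

\bibitem{ckkl} D. Chung, H. Kang, K. Kim, and H. Lee, \emph{Cloaking due to anomalous localized resonance in plasmonic structures of confocal ellipses}, arXiv:1306.6679; SIAM J. Appl. Math., 74 (2014), pp. 1691--1707.

\bibitem{DKPZ} Y. Deng, L. Kong, Z. Peng, and L. Zhu, \emph{Spectral theory of the Neumann-Poincar\'e operator on multi-layer structures and analysis of plasmon mode splitting}, arXiv:2504.01479.

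\bibitem{klsw} R. V. Kohn, J. Lu, B. Schweizer, and M. I. Weinstein, \emph{A variational perspective on cloaking by anomalous localized resonance}, Comm. Math. Phys., 328 (2014), pp. 1--27.

\bibitem{MN} G. W. Milton and N.-A. P. Nicorovici, \emph{On the cloaking effects associated with anomalous localized resonance}, Proc. R. Soc. A, 462 (2006), pp. 3027--3059.

\bibitem{Ng} H.-M. Nguyen, \emph{Cloaking via anomalous localized resonance for doubly complementary media in the quasistatic regime}, J. Eur. Math. Soc., 17 (2015), pp. 1327--1365.

\bibitem{NN} H.-M. Nguyen and L. H. Nguyen, \emph{Localized and complete resonance in plasmonic structures}, arXiv:1310.3633.

\bibitem{NMM} N. A. Nicorovici, R. C. McPhedran, and G. W. Milton, \emph{Optical and dielectric properties of partially resonant composites}, Phys. Rev. B, 49 (1994), pp. 8479--8482.

\end{thebibliography}

\end{document}
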